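\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\bO}{\mathbb O}
\newcommand{\bT}{\mathbb T}
\newcommand{\vp}{\varpi}
\newcommand{\lam}{\lambda}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\T}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\newcommand{\uPsm}{\underline{\mathbf{Psm}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Dist}{Dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
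\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Divided powers and Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. Leslie and Lonergan showed that Smith theory for the loop rotation action of $\mu_p$ on the affine Grassmannian realizes the Frobenius contraction functor of Gros and Kaneda. We give a short proof. The divided power $e^{(n)}$ acts on weight functors through the fundamental class of an intersection of opposite semi-infinite orbits, and the intersection for $e^{(n)}$ is the fixed locus of the one for $e^{(pn)}$. This argument uses neither parity sheaves nor tilting modules, and works for every $p$. Parity sheaves appear only when we check that the functor extends the one originally defined on them.
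\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\ff$ be a field of characteristic $p>0$, let $G$ be a complex connected reductive group, and let $\Gr$ be its affine Grassmannian. The group $\vp$ of $p$-th roots of unity acts on $\Gr$ by loop rotation, and the substitution $t\mapsto t^p$ defines an embedding
\[
\iota:\Gr\hookrightarrow\Gr^\vp .
\]
Smith theory, in the sheaf-theoretic form due to Treumann \cite{Tr}, compares a sheaf of $\ff$-vector spaces with its restriction to the fixed points. For a spherical perverse sheaf $A$ it suggests forming
\[
\Psi(A)=\pH^{2m}(\epsilon_*\iota^*A)\qquad(m\gg0),
\]
where $\epsilon_*$ denotes derived $\vp$-invariants and $\pH$ perverse cohomology.

On the other side of the geometric Satake equivalence, Gros and Kaneda \cite{GK1} attach to a representation $V$ of the dual group $G^\vee_\ff$ its \emph{Frobenius contraction} $V^\phi$. The $\lam$-weight space of $V^\phi$ is $V_{p\lam}$, and the divided power $e^{(n)}$ of a Chevalley generator acts on it as $e^{(pn)}$.

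Leslie and Lonergan \cite{LL} use Smith theory to construct an endofunctor $\uPsm$ of the category $\Par^0(\Gr;\ff)$ of spherical parity sheaves, for $p$ odd and good. Their main theorem is that $\uPsm$ extends to all spherical perverse sheaves as a functor corresponding to Frobenius contraction; the extension is $\Psi$. We prove this theorem in the following form.

\begin{Thm}\label{main}\
\begin{enumerate}
\item For every prime $p$, the geometric Satake equivalence carries
\[
\Psi:\Perv_{sph}(\Gr;\ff)\longrightarrow\Perv_{sph}(\Gr;\ff)
\]
to a functor naturally isomorphic to $V\mapsto V^\phi$.
\item Suppose that $p$ is odd and good for $G$, and that $\ff$ is algebraic over $\ff_p$. Then the restriction of $\Psi$ to $\Par^0(\Gr;\ff)$ is naturally isomorphic to $\uPsm$.
\end{enumerate}
\end{Thm}

The hypotheses in (2) are those under which $\uPsm$ is defined in \cite{LL}.

\subsection{Smith theory for weight functors}
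The proof in \cite{LL} goes through tilting modules. It needs a theory of parity objects in an integral Tate category, the correspondence between parity sheaves and tilting modules \cite{MR}, and the theorem that contraction preserves tilting modules \cite{GK2}. Our proof of (1) uses none of these. We write down the isomorphism on weight spaces and check that it is equivariant.

Classical Smith localization on a semi-infinite orbit identifies the $\lam$-weight space of $\Psi(A)$ with the $p\lam$-weight space of $A$. Since a linear map between representations is equivariant once it is equivariant for a Borel subgroup, only the raising operators remain. For a simple coroot $\alpha$, the operator $e_\alpha^{(n)}$ is given by the fundamental class of an intersection of opposite semi-infinite orbits, isomorphic to
\[
Z_n=\{b_1t^{-1}+\dots+b_nt^{-n}: b_n\neq0\}.
\]
Visibly $Z_{pn}^\vp\cong Z_n$, and the Euler class of the normal bundle becomes invertible in Tate cohomology. So Smith theory turns $e_\alpha^{(pn)}$ into $e_\alpha^{(n)}$.

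The description of raising operators by such intersections is not ours. It goes back to \cite{FFKM}, and Finkelberg, Krylov and Mirkovi\'c \cite{FKM} identify the top cohomology of these intersections with the enveloping algebra of $\mathfrak n^\vee$ and its integral form, proving a conjecture of Schieder. We need only multiples of a simple coroot. For these we give a direct proof from Ginzburg's description of the first Chern class, which is used in a similar way in \cite{YZ} and \cite{BKK}. The new step is to combine this description with Smith theory.

\subsection{Smith theory and parity sheaves}
Part (2) is formal once $\uPsm$ has been defined. So that no result of \cite{LL} is assumed, we also prove what the definition requires. Here the definitions are those of \cite{LL}, and the inductive argument is that of \cite[\S2]{JMW}. The simplification is to treat the Tate category as the result of inverting one cohomology class; the ordinary hypercohomology spectral sequence then replaces the ring spectra and dg-modules of \cite{LL}. Riche and Williamson \cite{RW} simplify the parity theory differently, using $\mathbb G_m$-equivariance, in their work on the linkage principle. Achar and Sobaje \cite{AS} relate the spherical and Iwahori--Whittaker forms of Smith localization.

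\subsection{Outline}
Section \ref{prelim} fixes notation and states the standard results we use. Section \ref{powers} describes the divided powers geometrically, and Section \ref{contraction} proves part (1) of Theorem \ref{main}. Section \ref{parity}, which is independent of the two before it, proves part (2).

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Fix a maximal torus $T\subset G$ and opposite Borel subgroups containing it, with unipotent radicals $U$ and $U^-$. Write $\mathcal K=\cc((t))$ and $\mathcal O=\cc[[t]]$, so that $\Gr=G(\mathcal K)/G(\mathcal O)$. For a cocharacter $\mu$ of $T$, put $d_\mu=\langle2\rho,\mu\rangle$ and
\[
S_\mu=U(\mathcal K)t^\mu,\qquad S^-_\mu=U^-(\mathcal K)t^\mu,\qquad
\ol S_\mu=\bigcup_{\nu\le\mu}S_\nu,\qquad \ol S{}^-_\mu=\bigcup_{\nu\ge\mu}S^-_\nu .
\]
The last two sets are closed in $\Gr$. For $\lam$ dominant, $\Gr^\lam=G(\mathcal O)t^\lam$ is a spherical stratum, of dimension $d_\lam$.

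\subsection{Conventions on sheaves}
We use the analytic topology, and complexes are algebraically constructible. Computations on $\Gr$ take place in a sufficiently large finite union of Schubert varieties. If $W$ is locally closed and $k$ is the coefficient ring, $k_W$ denotes the constant sheaf on $W$ extended by zero. Thus local cohomology is
\[
H^j_W(K)=\Hom(k_W,K[j]).
\]

\subsection{Equivariant derived category}\label{equiv}
Let $g$ generate $\vp$, and let $u\in H^2(\vp,\zz)$ be the class of the extension
\[
0\to\zz\to\zz[\vp]\xrightarrow{1-g}\zz[\vp]\to\zz\to0 .
\]
It is the first Chern class of a faithful character, and $H^*(\vp,\zz)=\zz[u]/(pu)$. Each $H^j(\vp,\ff)$, $j\geq0$, is one-dimensional, and $u^k$ spans $H^{2k}(\vp,\ff)$. If $p=2$, we write $u^{1/2}$ for the class of degree one whose square is $u$.

The class $u$ gives a morphism $K\to K[2]$ for every equivariant complex $K$, compatible with pullback and pushforward. Its cone is a shift of $K\otimes(\zz[\vp]\xrightarrow{1-g}\zz[\vp])$. If $\vp$ acts freely on a variety, the equivariant cohomology of a bounded complex, with or without compact supports, is computed on the quotient and so vanishes in large degrees.

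If $\vp$ acts trivially on $Y$, let $\epsilon^*$ be the functor giving a complex the trivial action. Its right adjoint $\epsilon_*:D^b_\vp(Y)\to D^+(Y)$ is derived invariants, and
\begin{equation}\label{adj}
H^j_W(\epsilon_*K)=H^j_{\vp,W}(K),\qquad H^j_c(W,\epsilon_*K)=H^j_{\vp,c}(W,K).
\end{equation}
The functor $\epsilon_*$ takes the cone of $u$ to a bounded complex. Hence $u$ acts invertibly on the ordinary or perverse cohomology sheaves of $\epsilon_*K$ in large degrees.

\subsection{Geometric Satake equivalence}
For $k=\zz$ or a field, $A\mapsto H^*(\Gr,A)$ is an equivalence $\Perv_{sph}(\Gr;k)\cong\Rep(G^\vee_k)$, compatible with extension of scalars \cite{MV}. Let $T^\vee\subset B^\vee=T^\vee U^\vee$ be the maximal torus and the Borel subgroup whose roots are the positive coroots of $G$. We use three standard facts.

\smallskip
\noindent(S1) \cite[Theorems 3.5 and 3.6]{MV} The groups $H^j_{S^-_\mu}(A)$ and $H^j_c(S_\mu,A)$ vanish for $j\ne d_\mu$. In degree $d_\mu$ the composite
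\[
H_{S_\mu^-}(A)\xleftarrow{\sim}H_{\ol S{}^-_\mu}(A)\longrightarrow H(\Gr,A)\longrightarrow H(\ol S_\mu,A)\xleftarrow{\sim}H_c(S_\mu,A)
\]
is an isomorphism. We use it to identify the two ends, and call the result $F_\mu(A)$. This is the $\mu$-weight space of $H^*(\Gr,A)$, and the two halves of the composite are its inclusion and projection.

\smallskip
\noindent(S2) \cite[Proposition 13.1]{MV} The perverse sheaf $\pH^0(\zz_{\Gr^\lam}[d_\lam])$ corresponds to the Weyl module of highest weight $\lam$ over $\zz$.

\smallskip
\noindent(S3) \cite{Gi}, \cite[\S5]{YZ} Let $c\in H^2(\Gr,\zz)$ be the class of the ample determinant line bundle attached to the adjoint representation. It is invariant under translation by $G(\mathcal K)$. With rational coefficients, cup product with $c$ on $H^*(\Gr,A)$ is the action of an element of $\mathfrak g^\vee_\qq$, independent of $A$.

\smallskip
Since $c$ has degree $2$, the element in (S3) has the form $\sum_\alpha\kappa_\alpha e_\alpha$. Here $\alpha$ runs over the simple coroots, $e_\alpha$ generates the root space over $\zz$, and $\kappa_\alpha\in\qq$. We choose the sign of $e_\alpha$ so that $\kappa_\alpha\geq0$, and write $e_\alpha^{(n)}$ for the divided powers.

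\subsection{The two functors}
The Frobenius contraction of $V\in\Rep(G^\vee_\ff)$ is defined in \cite{GK1}, and for general reductive groups in \cite{GK3}. We need only that $V^\phi$ is a $G^\vee_\ff$-module, that $(V^\phi)_\lam=V_{p\lam}$, and that $e_\alpha^{(n)}$ acts on $V^\phi$ as $e_\alpha^{(pn)}$ acts on $V$.

Every spherical perverse sheaf has a unique equivariant structure for loop rotation by $\mathbb G_m$ \cite[\S2 and Appendix A]{MV}, and we restrict this structure to $\vp$. The map $\iota$ is equivariant when $\vp$ acts trivially on its source, and it sends $\Gr^\lam$ into $\Gr^{p\lam}$. So $\epsilon_*\iota^*A$ is constructible for the spherical stratification.

\begin{Def}
For $A\in\Perv_{sph}(\Gr;\ff)$, set $\Psi(A)=\varinjlim_m\pH^{2m}(\epsilon_*\iota^*A)$, with transition maps given by $u$.
\end{Def}

The system is eventually constant by \S\ref{equiv}. This is the functor $\pH^0_{Tate}\circ\mathbf{Psm}_0$ of \cite{LL}, because the $2$-periodic Tate complex used there agrees with $\epsilon_*$ in large degrees.

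\section{Divided powers}\label{powers}

In this section we fix a simple coroot $\alpha$, and let $x$ and $y$ parametrize the corresponding positive and negative root subgroups of $G$.

\subsection{Intersections of semi-infinite orbits}
For $n\geq0$, put
\[
Z_{\mu,n}=S_{\mu+n\alpha}\cap S^-_\mu,\qquad \ol Z_{\mu,n}=\ol S_{\mu+n\alpha}\cap\ol S{}^-_\mu .
\]
The following description is well known.

\begin{Lem}\label{Z}
The variety $Z_{\mu,0}$ is the point $t^\mu$. For $n>0$,
\[
Z_{\mu,n}=\{t^\mu y(b_1t^{-1}+\dots+b_nt^{-n}):b_n\neq0\}\cong\cc^{n-1}\times\cc^\times .
\]
The variety $\ol Z_{\mu,n}$ is projective, and $\ol Z_{\mu,n}\smallsetminus Z_{\mu,n}$ has dimension less than $n$.
\end{Lem}

\begin{proof}
By translation we may take $\mu=0$. Let $\eta$ be a dominant cocharacter whose centralizer $M$ is the Levi subgroup with coroots $\pm\alpha$. For $z\in Z_{0,n}$, the limits of $\eta(s)z$ at $0$ and $\infty$ lie in the semi-infinite orbits of $\Gr_M$ through $t^{n\alpha}$ and $t^0$. They therefore lie in the same connected component of $\Gr_M=\Gr^\eta$. In an equivariant projective embedding, the two ends of a nontrivial orbit lie in different weight spaces. Hence $z$ is fixed by $\eta$, and so $z=y(f)$ for a unique $f\in t^{-1}\cc[t^{-1}]$. For $f\neq0$, a computation in $\mathrm{SL}_2$ gives
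\[
y(f)\in x(f^{-1})\,\alpha(f^{-1})\,G(\mathcal O).
\]
Thus $y(f)\in S_{n\alpha}$ exactly when $f$ has a pole of order $n$. The last assertion follows, since $\ol Z_{0,n}$ is the union of the $Z_{k\alpha,\,l-k}$ with $0\le k\le l\le n$.
\end{proof}

\subsection{The operators}\label{operators}
Put $\nu=\mu+n\alpha$, and let
\[
\xi_{\mu,n}\in H^{2n}_c(Z_{\mu,n},k)=H^{2n}_c(S_\nu,k_{S^-_\mu})
\]
be the generator given by the complex orientation. A class $v\in H^j_{S^-_\mu}(L)$ is a morphism $k_{S^-_\mu}\to L[j]$, so it induces a map $v_*$ on $H^*_c(S_\nu,-)$.

\begin{Def}
For a complex $L$ on $\Gr$, define
\[
a_n:H^j_{S^-_\mu}(L)\longrightarrow H^{j+2n}_c(S_\nu,L),\qquad a_n(v)=v_*(\xi_{\mu,n}).
\]
\end{Def}

For a spherical perverse sheaf $A$ this is a natural map $F_\mu(A)\to F_\nu(A)$. Now let $L$ be any bounded below spherically constructible complex with finite-dimensional support. By (S1), the perverse truncation maps give isomorphisms
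\begin{equation}\label{trunc}
H^{2m+d_\mu}_{S^-_\mu}(L)\cong F_\mu(\pH^{2m}L)\cong H_c^{2m+d_\mu}(S_\mu,L).
\end{equation}
Since $a_n$ is natural in $L$, these identify $a_n$ for $L$ with $a_n$ for $\pH^{2m}L$.

\begin{Prop}\label{divided}
For $A\in\Perv_{sph}(\Gr;\ff)$ and $n\geq0$, the map $a_n:F_\mu(A)\to F_{\mu+n\alpha}(A)$ is the action of $e_\alpha^{(n)}$.
\end{Prop}

\begin{proof}
Every finite-dimensional $G^\vee_\ff$-module embeds in a sum of copies of $\ff\otimes\zz[G^\vee]$. It is therefore a subquotient of $\ff\otimes V$ for some $G^\vee_\zz$-module $V$ that is free of finite rank over $\zz$. Both operators are natural and commute with extension of scalars. So we may work over $\zz$ and assume that $H^*(\Gr,A)$ is free. Write $Z=Z_{\mu,n}$ and $\ol Z=\ol Z_{\mu,n}$.

We first show that the operators are proportional. By (S1), a vector $v\in F_\mu(A)$ extends to a morphism $\bar v:\zz_{\ol S{}^-_\mu}\to A[d_\mu]$, and its class in $H^*(\Gr,A)$ is $\bar v_*(1)$. The restriction of $c^n\cup v$ to $\ol S_\nu$ is therefore $\bar v_*(c^n|_{\ol Z})$. By Lemma \ref{Z}, we have $H^{2n}_c(Z)\cong H^{2n}(\ol Z)$, and $c^n|_{\ol Z}$ corresponds to $D_n\xi_{\mu,n}$, where $D_n>0$ is the degree of $\ol Z$. This degree is independent of $\mu$, by translation. Thus the $\nu$-component of $c^n\cup v$ is $D_na_n(v)$. By (S3), this component is also $\kappa_\alpha^ne_\alpha^nv$. So
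\[
a_n=r_n\,e_\alpha^{(n)},\qquad r_n=n!\,\kappa_\alpha^n/D_n\geq0,
\]
with $r_n$ independent of $A$ and $\mu$. In particular $a_0$ is the identity.

To find $r_n$, we test on a Weyl module. Choose $\mu$ antidominant, pairing to at most $-n$ with the root whose coroot is $\alpha$. Let $\lam$ be the dominant conjugate of $\mu$, and put $L=\zz_{\Gr^\lam}[d_\lam]$ and $A=\pH^0L$. As $\mu$ is the lowest weight, $W=S^-_\mu\cap\Gr^\lam$ is closed in $S^-_\mu$ and open in $\Gr^\lam$. Since $d_\mu=-d_\lam$, we obtain a class
\[
v:\zz_{S^-_\mu}\longrightarrow\zz_W\longrightarrow\zz_{\Gr^\lam}=L[d_\mu].
\]
By definition and \eqref{trunc}, $a_n(v)$ is the image of $\xi_{\mu,n}$ under
\[
H^{2n}_c(Z)\longrightarrow H^{2n}_c(Z\cap W)\longrightarrow H^{2n}_c(S_\nu\cap\Gr^\lam)=F_\nu(A).
\]
The first map is onto because $\dim Z=n$. The second is onto because the complement of $Z\cap W$ in $S_\nu\cap\Gr^\lam$ lies in $\ol Z\smallsetminus Z$. So $a_n(v)$ generates $F_\nu(A)$.

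The same argument with $n=0$ shows that $v$ generates the lowest weight space. By (S2), $A$ corresponds to a Weyl module, which is generated over $\Dist(U^\vee)$ by this weight space. Hence $e_\alpha^{(n)}v$ also generates $F_\nu(A)$. This group is free, and it is nonzero by the choice of $\mu$. Therefore $r_n=\pm1$, and so $r_n=1$.
\end{proof}

\section{Smith theory and Frobenius contraction}\label{contraction}

\subsection{Fixed points}
Since $\iota(S_\lam)\subset S_{p\lam}$ for all $\lam$, and the $S_\lam$ partition $\Gr$, we have $\iota^{-1}(S_{p\lam})=S_\lam$. Likewise $\iota^{-1}(S^-_{p\lam})=S^-_\lam$.

\begin{Lem}\label{fixed}\
\begin{enumerate}
\item The map $\iota$ identifies $S_\lam$ with $S_{p\lam}^\vp$.
\item The class $\xi_{p\lam,pn}$ has an equivariant lift $\tilde\xi\in H^{2pn}_{\vp,c}(Z_{p\lam,pn},\ff)$ such that
\[
\iota^*\tilde\xi=(-1)^nu^{(p-1)n}\,\epsilon^*\xi_{\lam,n}.
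\]
\end{enumerate}
\end{Lem}

\begin{proof}
The element $t^{p\lam}\in G(\mathcal K)$ is fixed by $\vp$, so we may take $\lam=0$. The orbit $S_0$ is equivariantly identified with the kernel of $U(\cc[t^{-1}])\to U$, whose fixed points are its elements in $U(\cc[t^{-p}])$. This proves (1).

In the coordinates of Lemma \ref{Z}, an element $\zeta\in\vp$ multiplies $b_j$ by $\zeta^{-j}$. Hence $Z_{0,pn}=\iota(Z_{0,n})\times N$, where the representation $N$ contains each nontrivial character of $\vp$ exactly $n$ times. Let $\tilde\xi$ be the product of $\epsilon^*\xi_{0,n}$ with the equivariant Thom class of $N$. This lifts $\xi_{0,pn}$. The Thom class restricts at the origin to the Euler class
\[
\prod_{j=1}^{p-1}(ju)^n=(-u^{p-1})^n ,
\]
by Wilson's theorem. This proves (2).
\end{proof}

\subsection{Relation to Frobenius contraction}
We now restate and prove part (1) of Theorem \ref{main}.

\begin{Thm}\label{part1}
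For $A\in\Perv_{sph}(\Gr;\ff)$ there is a natural isomorphism of $G^\vee_\ff$-modules
\[
H^*(\Gr,A)^\phi\cong H^*(\Gr,\Psi(A)).
\]
\end{Thm}

\begin{proof}
\emph{Weight spaces.} The group $\vp$ acts trivially on $F_{p\lam}(A)$, because the action extends to the connected group $\mathbb G_m$. By (S1), therefore,
\[
H^{d_{p\lam}+j}_{\vp,c}(S_{p\lam},A)=H^j(\vp,\ff)\otimes F_{p\lam}(A)\qquad(j\in\zz),
\]
and the same holds for local cohomology along $S^-_{p\lam}$. In particular, in either model of $F_{p\lam}(A)$, a class $v$ has a unique equivariant lift $\tilde v$.

Take $m\gg0$ and put $k_\lam=m-(p-1)d_\lam/2$; this can be a half-integer only when $p=2$. Using \eqref{adj} and \eqref{trunc}, define
\[
\sigma_\lam:F_{p\lam}(A)\longrightarrow H^{2m+d_\lam}_{\vp,c}(S_\lam,\iota^*A)=F_\lam(\Psi(A)),\qquad
\sigma_\lam(w)=u^{k_\lam}\,\iota^*\tilde w .
\]
Multiplication by $u^{k_\lam}$ maps $F_{p\lam}(A)$ isomorphically onto $H^{2m+d_\lam}_{\vp,c}(S_{p\lam},A)$. In this large degree $\iota^*$ is an isomorphism, since $\vp$ acts freely on $S_{p\lam}\smallsetminus\iota(S_\lam)$ by Lemma \ref{fixed}(1). Only finitely many $S_{p\lam}$ meet the support of $A$, so one $m$ serves for all $\lam$. Thus $\sigma_\lam$ is an isomorphism. It is natural in $A$ and compatible with increasing $m$.

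\emph{Divided powers.} Let $\alpha$ be a simple coroot, let $n\geq0$, and put $\nu=\lam+n\alpha$. Represent $v\in F_{p\lam}(A)$ by the equivariant morphism $\tilde v:\ff_{S^-_{p\lam}}\to A[d_{p\lam}]$. Its pullback is a morphism $\iota^*\tilde v:\ff_{S^-_\lam}\to\iota^*A[d_{p\lam}]$. By adjunction we regard
\[
v'=u^{k_\lam}\,\iota^*\tilde v
\]
as a class in $H^{2m+d_\lam}_{S^-_\lam}(\epsilon_*\iota^*A)=F_\lam(\Psi(A))$.

With $\tilde\xi$ as in Lemma \ref{fixed}(2), the class $\tilde v_*(\tilde\xi)$ is an equivariant lift of $a_{pn}(v)$, hence the unique one. Since $k_\nu+(p-1)n=k_\lam$, we obtain
\begin{align*}
\sigma_\nu(a_{pn}v)
&=u^{k_\nu}\,\iota^*\big(\tilde v_*(\tilde\xi)\big)
=u^{k_\nu}\,(\iota^*\tilde v)_*(\iota^*\tilde\xi)\\
&=(-1)^n\,u^{k_\lam}\,(\iota^*\tilde v)_*(\epsilon^*\xi_{\lam,n})
=(-1)^n\,a_n(v').
\end{align*}
The case $n=0$ says that $v'=\sigma_\lam(v)$. By Proposition \ref{divided}, applied to $A$ and to $\Psi(A)$, the general case then reads
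\[
\sigma_\nu\big(e_\alpha^{(pn)}v\big)=(-1)^n\,e_\alpha^{(n)}\sigma_\lam(v).
\]

\emph{Conclusion.} As $d_\nu=d_\lam+2n$, the isomorphism
\[
\sigma=\bigoplus_\lam(-1)^{\lfloor d_\lam/2\rfloor}\sigma_\lam:\ H^*(\Gr,A)^\phi\longrightarrow H^*(\Gr,\Psi(A))
\]
commutes with $T^\vee$ and with all $e_\alpha^{(n)}$. The latter generate $\Dist(U^\vee)$ \cite[II.1.12]{Ja}, so $\sigma$ is $B^\vee$-equivariant. Restriction from $G^\vee$ to $B^\vee$ is fully faithful \cite[II.4.7]{Ja}, so $\sigma$ is $G^\vee$-equivariant.
\end{proof}

\section{Parity sheaves}\label{parity}

We now construct $\uPsm$ and compare it with $\Psi$. Assume that $p$ is odd and that $\ff$ is algebraic over $\ff_p$. Let $\bO$ be the ring of Witt vectors of $\ff$, and write $\ff K$ for the derived reduction of a complex $K$ modulo $p$.

\subsection{The Tate category}
Let $\vp$ act trivially on a variety $Y$. An object of $D^b_\vp(Y;\bO)$ is \emph{perfect} if it lies in the thick subcategory generated by the sheaves whose stalks have the form $\bO[\vp]\otimes_\bO V$. The \emph{Tate category} $\T$ is the Verdier quotient by the perfect complexes. Let $\bT$ denote $\epsilon^*$ followed by the quotient functor.

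\begin{Lem}\label{hom}
We have $\Hom_\T(K,K')=\varinjlim_m\Hom_\vp(K,K'[2m])$.
\end{Lem}

\begin{proof}
The cone of $u$ is perfect, so $u$ is invertible in $\T$. The right side is a cohomological functor in each variable, so it remains to see that it vanishes on perfect complexes. For this we show that $u$ is nilpotent on any perfect $P$. By d\'evissage, we may assume that $P$ is a local system on a smooth stratum, with stalk $M=\bO[\vp]\otimes V$. Then $\Ext^j_{\bO[\vp]}(M,M)=\Ext^j_\bO(V,M)=0$ for $j>1$, so $\Hom_\vp(P,P[j])=0$ for $j\gg0$.
\end{proof}

It follows that $p=0$ in $\T$, and that pullbacks, pushforwards, their adjunctions and the gluing triangles descend to $\T$. So do the \emph{Tate cohomology sheaves}
\[
T^jK=\varinjlim_m\mathcal H^{j+2m}(\epsilon_*K)\qquad(j\in\zz/2\zz).
\]
We have $T^0\underline\bO=\underline\ff$. Since $H^*(\vp,\bO)$ is even, we also have the following.
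\begin{itemize}
\item[$(*)$] If the cohomology sheaves of $K$ have $\bO$-free stalks with trivial action, and vanish in degrees congruent to $j$ modulo $2$, then $T^jK=0$.
\end{itemize}

\subsection{Tate-parity complexes}
Fix a Whitney stratification of $Y$ with connected strata $i_\lam:Y_\lam\to Y$, and a parity $\dagger(\lam)\in\zz/2\zz$ for each stratum. All complexes will be constructible along it. Following \cite{JMW}, a complex $\cE\in D^b(Y;\bO)$ is \emph{even} if all $i_\lam^*\cE$ and $i_\lam^!\cE$ have $\bO$-free cohomology, concentrated in degrees of parity $\dagger(\lam)$. Following \cite{LL}, an object $K$ of $\T$ is \emph{Tate-even} if $T^{\dagger(\lam)+1}$ kills all $i_\lam^*K$ and $i_\lam^!K$. By $(*)$, the functor $\bT$ takes even complexes to Tate-even ones.

In this subsection we assume that each stratum is simply connected, with $\bO$-cohomology free and even.

\begin{Lem}\label{stratum}
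Suppose that $Y$ is a single stratum. Then $\End_\T(\underline\bO)=H^*(Y,\ff)$ and $\Hom_\T(\underline\bO,\underline\bO[1])=0$. If $T^1K=0$, then $K\cong\underline\bO^r$ in $\T$ for some $r$.
\end{Lem}

\begin{proof}
The first claims follow from Lemma \ref{hom} and the K\"unneth formula. Inverting $u$ in the hypercohomology spectral sequence of $\epsilon_*K$ gives
\[
H^a(Y,T^bK)\Longrightarrow\Hom_\T(\underline\bO,K[a+b]).
\]
If $T^1K=0$, this is concentrated in even bidegrees. So a basis of the constant sheaf $T^0K$ lifts to a morphism $\underline\bO^r\to K$. Its cone $C$ has no Tate cohomology, whence $\Hom_\T(\underline\bO,C[j])=0$ for all $j$.

As $p=0$ in $\T$, the object $C$ is a summand of the cone of $p:C\to C$. That cone is an iterated extension of shifts of $\underline\ff$, which is itself the cone of $p$ on $\underline\bO$. Hence $\End_\T(C)=0$.
\end{proof}

The \emph{support} of $K\in\T$ is the closure of the union of the strata on which $i_\lam^*K\neq0$ in $\T$. By the gluing triangles, $K$ is the pushforward of its restriction to its support.

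\begin{Lem}\label{summand}
Let $K$ and $K'$ be Tate-even, with $\End_\T(K)$ local. Suppose that both are nonzero on a stratum $Y_\lam$ that is open in the union of their supports. Then $K$ is a direct summand of $K'$.
\end{Lem}

\begin{proof}
We may replace $Y$ by the union of the supports. Let $j:Y_\lam\to Y$ be the open inclusion and $i$ the inclusion of the complement. Lemma \ref{stratum} and induction on strata show that $\End_\T(K)$ is finite-dimensional and that $\Hom_\T(i^*K,i^!K'[1])=0$. So every morphism $j^*K\to j^*K'$ extends to $Y$, and likewise in the other direction.

By Lemma \ref{stratum}, $j^*K$ and $j^*K'$ are nonzero sums of copies of one object. Hence there are morphisms $K\to K'\to K$ whose composite restricts to a nonzero idempotent on $Y_\lam$. This composite is not nilpotent, so it is invertible.
\end{proof}

For even complexes $\cF$ and $\cG$, the module $\Hom^*(\cF,\cG)$ is $\bO$-free and even \cite[Proposition 2.6]{JMW}. Lemma \ref{hom} and the K\"unneth formula therefore give
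\begin{equation}\label{graded}
\Hom_\T(\bT\cF,\bT\cG)=\bigoplus_k u^{-k}\;\ff\otimes_\bO\Hom(\cF,\cG[2k]),
\end{equation}
compatibly with composition.

\begin{Prop}\label{decomp}
If $\cE$ is an indecomposable even complex without negative self-extensions, then $\End_\T(\bT\cE)$ is local. If there is such a complex $\cE_\lam$ with support $\ol Y_\lam$ for each $\lam$, then every Tate-even object is a finite direct sum of objects $\bT\cE_\lam$.
\end{Prop}

\begin{proof}
By \eqref{graded}, $\End_\T(\bT\cE)$ is finite-dimensional and non-negatively graded. Its degree zero part is the reduction of the local ring $\End(\cE)$, so it is local.

Given a Tate-even $K\ne0$, choose $Y_\lam$ open in its support. Lemma \ref{summand} gives $K\cong\bT\cE_\lam\oplus K'$. The object $K'$ is Tate-even, and the total rank of the sheaves $T^ji_\mu^*K'$ is smaller than that for $K$. We conclude by induction.
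\end{proof}

\begin{Rem}
Although we do not need it, the general uniqueness theorem of \cite{LL} also follows. An idempotent endomorphism of a triangle that splits on two terms splits on the third \cite{LC}. By Lemma \ref{stratum} and the gluing triangles, idempotents of Tate-even objects therefore split, so the indecomposable ones have local endomorphism rings. By Lemma \ref{summand}, two of them with the same support are isomorphic.
\end{Rem}

\subsection{The Smith functor}
Let $X$ be a variety with an action of $S^1\supset\vp$, and with a $\vp$-stable stratification equipped with parities. Let $i:Y\to X$ be the inclusion of an open and closed subset of $X^\vp$. Give $Y$ the induced stratification, with connected strata, and the induced parities.

\begin{Lem}\label{smith}
Suppose that each stratum of $Y$ contains an $S^1$-fixed point. If $\cE$ is even and $S^1$-equivariant, then $i^*\cE$ is Tate-even.
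\end{Lem}

\begin{proof}
We first recall Treumann's observation that $i^!\cE\cong i^*\cE$ in $\T$ \cite{Tr}. After deleting $X^\vp\smallsetminus Y$, the action on the complement $j:X\smallsetminus Y\to X$ is free. So $u$ is nilpotent on $j^*\cE$, and hence on the cone $i^*j_*j^*\cE$ of $i^!\cE\to i^*\cE$.

It thus suffices to apply $(*)$ to $i_\lam^*i^*\cE$ and to $i_\lam^!i^!\cE$. Each is obtained by restricting $\cE$ to a stratum of $X$, and then to the smooth closed subvariety $Y_\lam$. In the second step, $!$- and $*$-restriction differ by an even shift. So the cohomology sheaves are $\bO$-free local systems in degrees of parity $\dagger(\lam)$. At an $S^1$-fixed point, $\vp$ acts trivially on the cohomology of the stalk and costalk of $\cE$. As $Y_\lam$ is connected, it acts trivially on these local systems.
\end{proof}

\subsection{Lifting}
Now let $p$ be good for $G$, and consider $\Gr$ with $\dagger(\lam)=d_\lam$. The strata are affine bundles over partial flag varieties, so they satisfy our assumptions. For each $\lam$ there is an indecomposable even complex $\cE_\lam$, supported on the closure of $\Gr^\lam$ and extending $\underline\bO[d_\lam]$, whose reduction is the corresponding parity sheaf over $\ff$ \cite[\S2 and \S4]{JMW}. The $\cE_\lam$ and their reductions are perverse \cite[Corollary 1.6]{MR}. Let $\Par^0(\Gr;\bO)$ and $\Par^0(\Gr;\ff)$ consist of the finite direct sums of the $\cE_\lam$ and of the $\ff\cE_\lam$, respectively. Since $\Hom^*$ between even complexes is free, the second category is obtained from the first by reducing morphisms modulo $p$.

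The subset $\iota(\Gr)$ is closed in $\Gr^\vp$. It is also open: it is covered by translates of the open cell $\ker(G(\cc[t^{-1}])\to G)\cdot t^0$ under elements of $G(\cc((t^p)))$, and the fixed points of these translates lie in $\iota(\Gr)$. The stratum $\iota(\Gr^\lam)\subset\Gr^{p\lam}$ contains the $S^1$-fixed point $t^{p\lam}$, and $d_{p\lam}\equiv d_\lam$ modulo $2$. So Lemma \ref{smith} and Proposition \ref{decomp} show that, for $\cE\in\Par^0(\Gr;\bO)$, the object $\iota^*\cE$ lies in
\[
\Par^0(\Gr;\T):=\{K\in\T:\ K\cong\bT\cF\text{ for some }\cF\in\Par^0(\Gr;\bO)\}.
\]

By perversity, only terms with $k\geq0$ occur in \eqref{graded} on this category. There is therefore a functor
\[
L:\Par^0(\Gr;\T)\longrightarrow\Par^0(\Gr;\ff),\qquad \bT\cF\mapsto\ff\cF,\qquad\sum_{k\geq0}u^{-k}f_k\mapsto\ff f_0 .
\]
The functor $\cE\mapsto L(\iota^*\cE)$ has an $\ff$-linear target, so it factors through $\Par^0(\Gr;\ff)$. The resulting functor $\uPsm(\ff\cE)=L(\iota^*\cE)$ is the one defined in \cite{LL}.

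\begin{proof}[Proof of Theorem \ref{main}(2)]
The functor
\[
\Lambda(K)=\varinjlim_m\pH^{2m}(\epsilon_*\ff K)
\]
inverts $u$, so by Lemma \ref{hom} it is defined on the spherically constructible objects of $\T$. By definition, $\Lambda(\iota^*\cE)=\Psi(\ff\cE)$. It remains to show that $\Lambda\cong L$ on $\Par^0(\Gr;\T)$.

For $\cF\in\Par^0(\Gr;\bO)$ we have
\[
\epsilon_*\epsilon^*\ff\cF=\ff\cF\otimes H^*(\vp,\ff)=\bigoplus_{j\geq0}\ff\cF[-j].
\]
Since $\ff\cF$ is perverse, only the summand $j=2m$ contributes to $\pH^{2m}$, and so $\Lambda(\bT\cF)=\ff\cF$. A morphism $f_k:\cF\to\cG[2k]$ acts on this summand as
\[
\ff f_k[-2m]:\ff\cF[-2m]\longrightarrow\ff\cG[2k-2m].
\]
On $\pH^{2m}$ this induces $\ff f_0$ if $k=0$, and zero if $k>0$. Hence $\Lambda\big(\sum_ku^{-k}f_k\big)=\ff f_0$, as required.
\end{proof}

\end{document}
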